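\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.6em}{}[.]
\titlespacing*{\subsection}{0pt}{2.2ex plus 1ex minus .2ex}{.7em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
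\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbf P}
\newcommand{\cL}{\mathcal L}

\title{A short proof of the log-Sobolev inequality\\
for the subcritical sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Radu's theorem that the massive two-dimensional
sine-Gordon model satisfies a logarithmic Sobolev inequality, uniformly in
the lattice spacing, for all $0<\beta<8\pi$. The coupling is arbitrary in a
fixed volume, and for small coupling the bound is uniform in the volume and
close to the Gaussian one. We compare the Hessian of the renormalized
potential with its first-order approximation, evaluated at the conditional
mean of the field. The difference solves a linear equation whose source is
quadratic in the coupling, at every field. A crude bound on the linear
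evolution then suffices, and we obtain it from an integral over one real
variable. The only results quoted without proof are the Bakry--\'Emery
criterion and the Holley--Stroock perturbation principle.
\end{abstract}

\section{Introduction and main result}

We study the logarithmic Sobolev constant of the massive sine-Gordon model
on a two-dimensional lattice of small spacing. Bauerschmidt and
Bodineau~\cite{BB} bounded it from below, uniformly in the spacing, for
$\beta<6\pi$. Radu~\cite{Radu} recently reached the whole subcritical range
$\beta<8\pi$. Both proofs rest on a bound for the Hessian of the
renormalized potential which holds at every field. Our purpose is to derive
this bound, and with it Radu's theorem, by a much shorter argument.

Fix $m,L,\eps>0$ with $n=L/\eps\in\N$, and let $\Lambda=(\Z/n\Z)^2$. We use
the inner product $(f,g)=\sum_xf_xg_x$ on $\R^\Lambda$, its norm
$\|\cdot\|_2$, and the Laplacian
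$(\Delta f)_x=\sum_{i=1}^2(f_{x+e_i}+f_{x-e_i}-2f_x)$. Given $z\in\R$ and
$0<\beta<8\pi$, set
\[
 \mu=\eps^2m^2,\qquad A=-\Delta+\mu\,\id,\qquad
 \alpha=2-\frac{\beta}{4\pi},\qquad
 V_0(\varphi)=2z\eps^\alpha\sum_x\cos(\sqrt\beta\varphi_x).
\]
Thus $0<\alpha<2$. The sine-Gordon measure is the probability measure
\[
 \nu_{\eps,L}(d\varphi)\propto
 e^{-\frac12(\varphi,A\varphi)-V_0(\varphi)}\,d\varphi
 \qquad\text{on }\R^\Lambda .
\]
The symbols $\nabla$ and $\Hess$ always refer to the variable $\varphi$.
For a probability measure $\nu$ on $\R^\Lambda$, let $\gamma(\nu)$ be the
best constant in
\[
 \Ent_\nu F:=\E_\nu(F\log F)-\E_\nu F\log\E_\nu F
 \le\frac2{\gamma(\nu)}\,\E_\nu\|\nabla\sqrt F\|_2^2,
 \qquad F>0\text{ smooth}.
\]
In physical units the constant is
$\gamma_{\eps,L}=\eps^{-2}\gamma(\nu_{\eps,L})$, which equals $m^2$ when
$z=0$.

\begin{theorem}[{\cite[Theorem~1.1]{Radu}}]\label{thm:main}
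Let $0<\beta<8\pi$. For all $m,L>0$ and $z\in\R$,
\begin{equation}\label{eq:fixed-volume}
 \inf_{\eps>0:\,L/\eps\in\N}\gamma_{\eps,L}>0.
\end{equation}
Moreover, there are $c,C>0$ depending only on $\beta$ such that
$|z|m^{-\alpha}\le c$ implies
\begin{equation}\label{eq:small-coupling}
 \gamma_{\eps,L}\ge m^2e^{-C|z|m^{-\alpha}}
 \ge m^2-C|z|m^{\beta/(4\pi)}
\end{equation}
for all $L$ and $\eps$.
\end{theorem}

Throughout, $c$ and $C$ denote positive constants which depend only on
$\beta$ and may change from line to line.

\subsection{The idea of the proof}
Let $V_t$ be the potential obtained by integrating out the Gaussian
fluctuations of covariance $C_t$, which live on lengths up to
$\ell=\sqrt{1+t}$. The dimensionless coupling at this length is
$\zeta=|z|(\eps\ell)^\alpha$. To first order in $z$, the potential is
$\sum_xv_t(\varphi_x)$, where $v_t$ is a damped cosine. The higher orders
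are hard to control uniformly in $\varphi$, because the force $\nabla V_t$
may be large. We make no attempt to bound the force. We absorb it into the
argument of the cosine, and compare $\Hess V_t$ with the diagonal matrix
\[
 \diag\bigl(v_t''(u_{t,x})\bigr),\qquad u_t=\varphi-C_t\nabla V_t(\varphi).
\]
The vector $u_t$ is the conditional mean of the microscopic field. It
solves the linearized flow equation exactly, so the force drops out of the
chain rule. The difference of the two matrices therefore solves a linear
equation with a source of order $\zeta^2$ (Lemma~\ref{lem:source}).

When $\ell$ is multiplied by $M$, the source grows by $M^{2\alpha}$. It is
enough to show that the linear evolution grows more slowly, and we obtain
the rate $CM^\alpha(\log M)^{2-\alpha}$. For this we split a symmetric
matrix into its row sums and a form in spatial differences. The latter does
not grow. The row sums are, up to a quadratic error, derivatives of periodic
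functions along the constant field. To see that they are damped, we
integrate along a single direction in field space, given by a logarithm
with a flat top (Lemma~\ref{lem:damping}).

The closest earlier work is~\cite{Radu}, and we take several ideas from it.
These are the deduction of the theorem in Section~\ref{sec:reduction}, the
use of an exponentially weighted Hessian norm together with the difference
identity~\eqref{eq:difference}, and the closing of the induction by a strict
gain against $M^{2\alpha}$. A conditional mean also appears there, as the
centre of a Gaussian comparison within one step~\cite[Lemma~3.5]{Radu}. The
new points are the comparison at $u_t$ along the entire flow and the
one-dimensional proof of damping. They replace the local terms
of~\cite{Radu} and their phase-fixed derivatives, the adapted norm on the
circle, and the covariance, Gaussian comparison and interpolation estimates
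of \cite[Lemmas~3.2 and 3.4--3.6]{Radu}. The induction now involves a single
quantity.

Other ingredients have older sources. The Polchinski
equation~\cite{Polchinski} was applied to the sine-Gordon model by Brydges
and Kennedy~\cite{BK}, and to logarithmic Sobolev inequalities in~\cite{BB};
see the survey~\cite{BBD}. Subtracting an approximate solution of the flow
is the method of~\cite{GM,Meyer}. The conditional mean is the basic
martingale of stochastic localization~\cite{Eldan} and the natural variable
of the effective action~\cite{Wetterich}. Logarithmic shifts of the field
are familiar from the work of McBryan and Spencer~\cite{MS} and from
Mermin--Wagner arguments such as~\cite{Pfister}. For the construction of the
continuum measure up to $8\pi$, which we do not need, we refer
to~\cite{DH,Pelaic,BRV}.

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a Hessian
bound, which is proved in Section~\ref{sec:estimates}.
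Appendix~\ref{sec:heat} contains the elementary facts on the heat kernel
that we use.

\section{Reduction to a bound on the Hessian}\label{sec:reduction}

We may assume $z\ne0$. Write $\mathbf E_\Sigma$ for the expectation over a
centred Gaussian vector $\xi$ of covariance $\Sigma$, and define
\[
 Q_t=e^{-tA/2},\qquad C_t=\int_0^tQ_s^2\,ds,\qquad
 e^{-V_t(\varphi)}=\mathbf E_{C_t}e^{-V_0(\varphi+\xi)}.
\]
We call a function of $\varphi$ \emph{periodic} if it has period
$2\pi/\sqrt\beta$ in every coordinate. The potential $V_t$ is periodic and
smooth in $(t,\varphi)$. The heat equation for $e^{-V_t}$ is equivalent to
the Polchinski equation
\begin{equation}\label{eq:polchinski}
 \partial_tV_t=\tfrac12\Tr(Q_t^2\Hess V_t)-\tfrac12\|Q_t\nabla V_t\|_2^2 .
\end{equation}
Put
\[
 H_t=Q_t(\Hess V_t)Q_t,\qquad \ell_t=\sqrt{1+t},\qquad
 \zeta_t=|z|(\eps\ell_t)^\alpha .
\]
Since $\alpha>0$,
\begin{equation}\label{eq:integral}
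 \int_0^t\zeta_s\ell_s^{-2}\,ds\le\frac2\alpha\,\zeta_t .
\end{equation}
A time $t\ge0$ is \emph{admissible} if $\eps\ell_t\le\min\{1/m,L/2\}$, that
is, if $\mu\ell_t^2\le1$ and $\ell_t\le n/2$.

For $y\in\Lambda$, let $|y|$ be the Euclidean distance from $y$ to $0$ on the
torus. For a matrix $B$ indexed by $\Lambda$, possibly depending on the
field, set
\begin{equation}\label{eq:norm}
 \|B\|_t=\sum_{y\in\Lambda}e^{|y|/\ell_t}\,b_y,\qquad
 b_y=\sup_{x,\varphi}|B_{x,x+y}(\varphi)| .
\end{equation}
This norm is submultiplicative, invariant under transposition and
nonincreasing in $t$. It dominates the operator norm and every absolute row
sum, and it does not increase when $B$ is averaged over fields.

Let $(D_yf)_x=f_{x+y}-f_x$, and let $\one$ be the constant vector. If $B$ is
symmetric, expanding $\sum_{x,y}B_{x,x+y}(D_yf)_x(D_yg)_x$ shows that
\begin{equation}\label{eq:difference}
 B=\diag(B\one)-\tfrac12\sum_{y\in\Lambda}D_y^{T}B^{(y)}D_y,
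 \qquad B^{(y)}=\diag\bigl((B_{x,x+y})_{x\in\Lambda}\bigr).
\end{equation}

\begin{proposition}\label{prop:hessian}
There are $c,C>0$ such that, for every admissible $t$ with $\zeta_t\le c$,
\[
 \|H_t\|_t\le C\zeta_t\ell_t^{-2}.
\]
\end{proposition}

To deduce the theorem we use the criteria of Bakry--\'Emery~\cite{BE} and
Holley--Stroock~\cite{HS}; see also \cite[Theorem~2.8]{BBD} and
\cite[Proposition~5.1.6]{BGL}. Together they state that if
$\nu\propto e^{-S-R}\,d\varphi$, with $\Hess S\ge\lambda\,\id$, $\lambda>0$
and $R$ bounded, then
\begin{equation}\label{eq:BEHS}
 \gamma(\nu)\ge\lambda e^{-\osc R},\qquad \osc R=\sup R-\inf R .
\end{equation}
We apply this to the probability measure $\nu_t$ with density proportional
to
\[
 \rho_t(\varphi)=e^{-\frac12(\varphi,A\varphi)-U_t(\varphi)},\qquad
 U_t(\varphi)=V_t(Q_t\varphi).
\]
Note that $\nu_0=\nu_{\eps,L}$ and $\Hess U_t(\varphi)=H_t(Q_t\varphi)$. The
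next lemma is the heat-flow transport of Kim and Milman~\cite{KM}, used in
this setting in~\cite{Shenfeld} and \cite[Theorem~5.4]{BBD}.

\begin{lemma}\label{lem:transport}
For every $t\ge0$, we have
$\gamma(\nu_0)\ge\gamma(\nu_t)\exp\bigl(-\int_0^t\|H_s\|_s\,ds\bigr)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:polchinski},
$2\partial_sU_s=\Tr\Hess U_s-(A\varphi+\nabla U_s,\nabla U_s)$. Equivalently,
$\partial_s\rho_s+\operatorname{div}(\rho_s\,\tfrac12\nabla U_s)=0$. The
vector field $\frac12\nabla U_s$ is smooth and bounded, with Lipschitz
constant at most $\frac12\|H_s\|_s$. By Liouville's formula its flow $\Phi_t$
maps $\nu_0$ to $\nu_t$. By Gr\"onwall's lemma, $\Phi_t^{-1}$ has Lipschitz
constant at most $\exp(\frac12\int_0^t\|H_s\|_s\,ds)$. Now apply the
inequality for $\nu_t$ to $F\circ\Phi_t^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Proposition~\ref{prop:hessian}]
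Let $0<r\le\min\{1/m,L/2\}$ satisfy $|z|r^\alpha\le c$, with $c$ small, and
define $t$ by $\eps\ell_t=\max\{r,\eps\}$. Then
\begin{equation}\label{eq:stopped}
 \int_0^t\|H_s\|_s\,ds\le C|z|r^\alpha,\qquad
 \|H_t\|_t\le C\eps^2|z|r^{\alpha-2}.
\end{equation}
For $t>0$ this follows from Proposition~\ref{prop:hessian}
and~\eqref{eq:integral}. For $t=0$ it follows from
$\|H_0\|_0=2\beta|z|\eps^\alpha$, $\eps\ge r$ and $\alpha<2$.

Since $Q_t\one=e^{-\mu t/2}\one$ and $\mu t\le1$, the function
$\theta\mapsto U_t(\varphi+\theta\one)$ has period
$2\pi\beta^{-1/2}e^{\mu t/2}\le C$. Let $N(\varphi)$ be its mean over a
period, and put $R=U_t-N$. The second derivative in $\theta$ is at most
$n^2\|H_t\|_t$ in absolute value, so
\[
 \osc R\le Cn^2\|H_t\|_t\le C|z|L^2r^{\alpha-2}.
\]
If $t=0$, then $N=0$. If $t>0$, apply~\eqref{eq:difference} to
$B=\Hess N$, which satisfies $B\one=0$ and $\|B\|_t\le\|H_t\|_t$. The
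triangle and Cauchy--Schwarz inequalities give
$\|D_yf\|_2^2\le|y|^2(f,-\Delta f)$. Hence, for $c$ small,
\[
 |(f,Bf)|\le\tfrac12\sum_y|y|^2b_y\,(f,-\Delta f)
 \le\ell_t^2\|H_t\|_t\,(f,-\Delta f)\le(f,-\Delta f).
\]
In both cases $A+\Hess N\ge\eps^2m^2\,\id$. Combining~\eqref{eq:BEHS},
Lemma~\ref{lem:transport} and $r\le L$, we get
\begin{equation}\label{eq:finite-volume-bound}
 \gamma_{\eps,L}\ge m^2\exp\bigl(-C|z|L^2r^{\alpha-2}\bigr).
\end{equation}
As $r$ can be chosen independently of $\eps$, this
proves~\eqref{eq:fixed-volume}.

Now let $|z|m^{-\alpha}\le c$. If $L\le2/m$, take $r=L/2$. Then
$L^2r^{\alpha-2}\le4m^{-\alpha}$, and~\eqref{eq:finite-volume-bound} gives
the first inequality in~\eqref{eq:small-coupling}. If $L>2/m$, take $r=1/m$.
Then $A+\Hess U_t\ge\eps^2m^2(1-C|z|m^{-\alpha})\,\id$
by~\eqref{eq:stopped}. Using~\eqref{eq:BEHS} with no perturbation, and then
Lemma~\ref{lem:transport}, we find
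\[
 \gamma_{\eps,L}\ge m^2\bigl(1-C|z|m^{-\alpha}\bigr)e^{-C|z|m^{-\alpha}}
 \ge m^2e^{-3C|z|m^{-\alpha}}
\]
for $c$ small. The second inequality in~\eqref{eq:small-coupling} is
$e^{-a}\ge1-a$.
\end{proof}

\section{Estimates along the flow}\label{sec:estimates}

All times in this section are admissible. We use the bounds of
Lemma~\ref{lem:heat} freely, in particular $\|Q_r\|_t\le C$ for $r\le t$.

\subsection{The decomposition of the Hessian}
For $s\le t$, define the Markov operator and the differential operator
\begin{align*}
 \PP_{s,t}F(\varphi)&=e^{V_t(\varphi)}\,
   \mathbf E_{C_t-C_s}\bigl[(e^{-V_s}F)(\varphi+\xi)\bigr],\\
 \cL F_t&=\partial_tF_t-\tfrac12\Tr(Q_t^2\Hess F_t)
   +(Q_t\nabla V_t,Q_t\nabla F_t).
\end{align*}
Both act entrywise on vectors and matrices. By~\eqref{eq:polchinski}, the
heat operator $\partial_t-\frac12\Tr(Q_t^2\Hess\,\cdot\,)$ sends
$e^{-V_t}F_t$ to $e^{-V_t}\cL F_t$. For smooth periodic $F$, Duhamel's
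formula therefore reads
\begin{equation}\label{eq:duhamel}
 F_t=\PP_{s,t}F_s+\int_s^t\PP_{r,t}[\cL F_r]\,dr .
\end{equation}
Differentiating~\eqref{eq:polchinski} once and twice gives
\begin{equation}\label{eq:derivatives}
 \cL\nabla V_t=0,\qquad
 \cL\Hess V_t=-(\Hess V_t)Q_t^2(\Hess V_t).
\end{equation}

We introduce the conditional mean and its smoothed Jacobian,
\[
 u_t=\varphi-C_t\nabla V_t,\qquad J_t=(\id-C_t\Hess V_t)Q_t .
\]
Row $x$ of $J_t$ is $Q_t\nabla u_{t,x}$. Both $\cL\varphi$ and
$\cL(C_t\nabla V_t)$ equal $Q_t^2\nabla V_t$, so
\begin{equation}\label{eq:martingale}
 \cL u_t=0 .
\end{equation}
The first-order potential at one site is
\[
 v_t(\theta)=2z\eps^\alpha e^{-\beta C_t(0,0)/2}\cos(\sqrt\beta\,\theta),
 \qquad \partial_tv_t=\tfrac12Q_t^2(0,0)\,v_t'' .
\]
By~\eqref{eq:diagonal},
$e^{-\beta C_t(0,0)/2}\le C\ell_t^{\alpha-2}$, and hence
\begin{equation}\label{eq:first-order}
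 |v_t''|+|v_t''''|\le C\zeta_t\ell_t^{-2}.
\end{equation}
We decompose the Hessian as
\begin{equation}\label{eq:decomposition}
 H_t=Q_tK_tQ_t+X_t,\qquad
 K_t=\diag\bigl((v_t''(u_{t,x}))_{x\in\Lambda}\bigr).
\end{equation}
The matrix $X_t$ is symmetric and periodic, and $X_0=0$. Since
$\|Q_tK_tQ_t\|_t\le C\zeta_t\ell_t^{-2}$ by~\eqref{eq:first-order},
Proposition~\ref{prop:hessian} follows from the next statement.

\begin{proposition}\label{prop:remainder}
There are $c,C>0$ such that, for every admissible $t$ with $\zeta_t\le c$,
\[
 \|X_t\|_t\le C\zeta_t^2\ell_t^{-2}.
\]
\end{proposition}

We prove it by a continuity argument. Until its last step, we fix an
admissible $\tau$ and assume that
\begin{equation}\label{eq:bootstrap}
 \zeta_\tau\le1,\qquad
 \|X_t\|_t\le\zeta_t\ell_t^{-2}\quad\text{for all }t\le\tau .
\end{equation}
In particular,
\begin{equation}\label{eq:bootstrap-H}
 \|H_t\|_t\le C\zeta_t\ell_t^{-2}\quad\text{for all }t\le\tau .
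\end{equation}

\subsection{The source term}
We first show that $X_t$ solves the linearized flow up to a quadratic error.

\begin{lemma}\label{lem:source}
Assume~\eqref{eq:bootstrap}. For $0\le s\le t\le\tau$,
\begin{align}
 \|J_t-Q_t\|_t&\le C\zeta_t,\label{eq:jacobian}\\
 \|X_t-Q_{t-s}\PP_{s,t}[X_s]Q_{t-s}\|_t&\le C\zeta_t^2\ell_s^{-2}.
 \label{eq:source}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:derivatives},
$\cL(\id-C_t\Hess V_t)=-J_tQ_t\Hess V_t$. Apply~\eqref{eq:duhamel} from time
$0$ and multiply on the right by $Q_t=Q_rQ_{t-r}$. This gives
\begin{equation}\label{eq:J}
 J_t=Q_t-\int_0^t\PP_{r,t}[J_rH_r]\,Q_{t-r}\,dr .
\end{equation}
Thus $\|J_t\|_t\le C+C\int_0^t\|J_r\|_r\|H_r\|_r\,dr$. We have
$\int_0^t\|H_r\|_r\,dr\le C\zeta_t\le C$ by \eqref{eq:bootstrap-H}
and~\eqref{eq:integral}. Gr\"onwall's lemma yields $\|J_t\|_t\le C$, and
then~\eqref{eq:J} yields~\eqref{eq:jacobian}.

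Each row of $Q_{t-r}$ has Euclidean norm at most $C/\ell_{t-r}$.
By~\eqref{eq:J}, each row of $J_t-Q_t$ therefore has Euclidean norm at most
\[
 C\int_0^t\zeta_r\ell_r^{-2}\,\ell_{t-r}^{-1}\,dr\le C\zeta_t\ell_t^{-1}.
\]
Here we used $\ell_{t-r}\ge\ell_t/\sqrt2$ and~\eqref{eq:integral} on
$[0,t/2]$, and $\zeta_r\ell_r^{-2}\le2\zeta_t\ell_t^{-2}$ on $[t/2,t]$. The
rows of $Q_t$ have norm at most $C/\ell_t$, so the squared row norms satisfy
\begin{equation}\label{eq:variance}
 |(Q_t^2-J_tJ_t^T)_{xx}|\le C\zeta_t\ell_t^{-2}.
\end{equation}
The chain rule and~\eqref{eq:martingale} give
\[
 \cL[v_t''(u_{t,x})]
 =(\partial_tv_t'')(u_{t,x})
   -\tfrac12v_t''''(u_{t,x})\|Q_t\nabla u_{t,x}\|_2^2
 =\tfrac12v_t''''(u_{t,x})\,(Q_t^2-J_tJ_t^T)_{xx}.
\]
Hence $\|\cL K_t\|_t\le C\zeta_t^2\ell_t^{-4}$, by \eqref{eq:first-order}
and~\eqref{eq:variance}.

Finally, apply~\eqref{eq:duhamel} to $\Hess V_t-K_t$ and multiply by $Q_t$ on
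both sides. In view of~\eqref{eq:derivatives},
\[
 X_t-Q_{t-s}\PP_{s,t}[X_s]Q_{t-s}
 =-\int_s^tQ_{t-r}\,\PP_{r,t}\bigl[H_r^2+Q_r(\cL K_r)Q_r\bigr]\,Q_{t-r}\,dr .
\]
The right side has norm at most
$C\zeta_t^2\int_s^t\ell_r^{-4}\,dr\le C\zeta_t^2\ell_s^{-2}$.
\end{proof}

\subsection{Integration along a line}
For $M\ge100$, put
\[
 \delta=M^{-2},\qquad
 \kappa=\Bigl(\frac{\log M}{M}\Bigr)^{2-\alpha},
 \qquad\text{so that}\quad\delta\le\kappa\le1 .
\]
The constants $C$ never depend on $M$. Over a length ratio $M$, Gaussian
averaging damps the cosine by about $M^{\alpha-2}$. The following lemma
extends this, up to a logarithm, to the interacting average and to any
localized periodic function.

\begin{lemma}\label{lem:damping}
Let $\ell_t=M\ell_s$ and suppose that $t\|H_s\|_s\le\delta$. Let $G$ be
smooth and periodic, and suppose that for some $x\in\Lambda$
\[
 \sum_ye^{|y-x|/\ell_s}\sup_\varphi|(Q_s\nabla G)_y|\le1 .
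\]
Then $|\PP_{s,t}(\one,Q_s\nabla G)|\le C\kappa$ at every field.
\end{lemma}

\begin{proof}
Put $T=t-s=(M^2-1)\ell_s^2$. Lemma~\ref{lem:flat}, with
$\rho=3\ell_s\log M$, provides $h\colon\Lambda\to[0,1]$ such that $h_y=1$ for
$|y-x|\le2\ell_s\log M$ and
\begin{equation}\label{eq:sigma}
 \sigma^2:=(h,C_T^{-1}h)^{-1}\ge\frac1{2\pi}\log\frac M{7\log M}
 \ge\frac1{2\pi}.
\end{equation}
The hypothesis on $G$ gives, at every field,
\begin{equation}\label{eq:tail}
 |(\one,Q_s\nabla G)|\le1,\qquad |(\one-h,Q_s\nabla G)|\le\delta .
\end{equation}

At a fixed $\varphi$, the operator $\PP_{s,t}$ integrates against the
probability density in $\psi$ proportional to
\[
 \exp\bigl[-\tfrac12\bigl(\psi-\varphi,(Q_sC_TQ_s)^{-1}(\psi-\varphi)\bigr)
 -V_s(\psi)\bigr],
\]
because $C_t-C_s=Q_sC_TQ_s$. By Fubini's theorem, it suffices to bound the
conditional expectation on each line $\psi=\eta+\theta Q_sh$,
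$\theta\in\R$. On such a line $\theta$ has a density $p\propto e^{-w}$, with
$w''=\sigma^{-2}+(h,H_s(\psi)h)$. Since $C_T\le T\,\id$, we have
$\|h\|_2^2\le T\sigma^{-2}$, and so
\begin{equation}\label{eq:convex}
 (1-\delta)\sigma^{-2}\le w''\le(1+\delta)\sigma^{-2}.
\end{equation}
Choose the base point $\eta$ of the line at the minimum of $w$, and normalize
$w(0)=0$. We compare
\[
 g(\theta)=G(\eta+\theta Q_sh)\qquad\text{with}\qquad
 g_0(\theta)=G(\eta+\theta Q_s\one).
\]
By~\eqref{eq:tail}, the function $(\one,Q_s\nabla G)$ differs from $g'$ by at
most $\delta$ on the line. Also $|g_0'|\le1$ and
$|g-g_0|\le\delta|\theta|$. As $\theta w'\ge0$, two integrations by parts
give
\[
 \Bigl|\int(g-g_0)'\,p\,d\theta\Bigr|
 =\Bigl|\int(g-g_0)\,w'p\,d\theta\Bigr|
 \le\delta\int\theta w'p\,d\theta=\delta .
\]

It remains to bound $\int g_0'\,p\,d\theta$. Let $q$ be the centred Gaussian
density of variance $\sigma^2/(1+\delta)$. Integrating~\eqref{eq:convex}
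twice, we get
\[
 p\ge\sqrt{\frac{1-\delta}{1+\delta}}\;q\ge(1-\delta)q .
\]
Thus $p-(1-\delta)q$ is nonnegative and has mass $\delta$. The function
$g_0'$ is periodic with frequency $\sqrt\beta e^{-\mu s/2}$ and has mean
zero. Its Fourier coefficients are bounded by $1$, so
\[
 \Bigl|\int g_0'\,p\,d\theta\Bigr|
 \le\delta+\Bigl|\int g_0'\,q\,d\theta\Bigr|
 \le\delta+\sum_{k\in\Z\setminus\{0\}}e^{-k^2a},\qquad
 a=\frac{\beta e^{-\mu s}\sigma^2}{2(1+\delta)} .
\]
Now $\mu s\le\delta\mu\ell_t^2\le\delta$, so
$a\ge(1-2\delta)\beta\sigma^2/2$. By~\eqref{eq:sigma} and
$\beta/(4\pi)=2-\alpha$, this gives both $a\ge\beta/(8\pi)$ and
$a\ge\log(1/\kappa)-C$. The sum is therefore at most
$Ce^{-a}\le C\kappa$. Altogether the conditional expectation is at most
$3\delta+C\kappa\le C\kappa$ in absolute value.
\end{proof}

\subsection{The remainder at the next scale}
We apply the lemma to the row sums of $X_s$.

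\begin{lemma}\label{lem:step}
Assume~\eqref{eq:bootstrap}. Let $t\le\tau$ and $\ell_t=M\ell_s$, and suppose
that $t\|H_s\|_s\le\delta$. Then
\[
 \|Q_{t-s}\PP_{s,t}[X_s]Q_{t-s}\|_t
 \le C\kappa\|X_s\|_s+C\zeta_s^2\ell_s^{-2}.
\]
\end{lemma}

\begin{proof}
Put $T=t-s$ and $B=\PP_{s,t}[X_s]$. The matrix $B$ is symmetric and
$\|B\|_s\le\|X_s\|_s$. We estimate the two terms of~\eqref{eq:difference}
separately.

For the differences, Lemma~\ref{lem:heat} gives, with $b_y$ as
in~\eqref{eq:norm},
\[
 \sum_y\|(D_yQ_T)^{T}B^{(y)}(D_yQ_T)\|_t
 \le\frac CT\sum_y|y|^2e^{2|y|/\ell_t}b_y
 \le\frac{C\ell_s^2}T\|B\|_s\le C\delta\|X_s\|_s .
\]
The middle step uses $\ell_t\ge4\ell_s$.

For the row sums, consider the periodic vector
\[
 W=Q_s\bigl(\nabla V_s-(v_s'(u_{s,x}))_{x\in\Lambda}\bigr),
\]
and let $Y$ be the matrix whose row $x$ is $Q_s\nabla W_x$. By the chain
rule,
\[
 Y=H_s-Q_sK_sJ_s=X_s-Q_sK_s(J_s-Q_s).
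\]
Hence $\|Y-X_s\|_s\le C\zeta_s^2\ell_s^{-2}$, by \eqref{eq:first-order}
and~\eqref{eq:jacobian}. Since $(Y\one)_x=(\one,Q_s\nabla W_x)$,
Lemma~\ref{lem:damping} applied to a multiple of $W_x$ gives
$|\PP_{s,t}(Y\one)_x|\le C\kappa\|Y\|_s$. Consequently, for every $x$ and
every field,
\[
 |(B\one)_x|\le C\kappa\|Y\|_s+\|Y-X_s\|_s
 \le C\kappa\|X_s\|_s+C\zeta_s^2\ell_s^{-2}.
\]
The same bound holds for $\|Q_T\diag(B\one)Q_T\|_t$, with a larger $C$.
Adding the two contributions and using $\delta\le\kappa$ proves the lemma.
\end{proof}

\subsection{Closing the estimate}
It remains to choose $M$, and then $c$.

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
Put $E_t=\zeta_t^{-2}\ell_t^2\|X_t\|_t$. This is a continuous function of
$t$, because $X_t$ is periodic and jointly continuous, and $E_0=0$. Let
$\tau_0$ be admissible with $\zeta_{\tau_0}\le c\le1$. Let $\tau$ be the
largest time in $[0,\tau_0]$ for which~\eqref{eq:bootstrap} holds, and let
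$t\le\tau$.

If $\ell_t\le M$, then~\eqref{eq:source} with $s=0$ gives $E_t\le CM^2$.
Otherwise define $s$ by $\ell_t=M\ell_s$. By~\eqref{eq:bootstrap-H},
$t\|H_s\|_s\le CM^2c$, which is at most $\delta$ if $c$ is small in terms
of $M$. We may then combine~\eqref{eq:source} with Lemma~\ref{lem:step}.
Since $\zeta_t=M^\alpha\zeta_s$, the result is
\[
 E_t\le CM^{2-2\alpha}\kappa\,E_s+CM^2
 =CM^{-\alpha}(\log M)^{2-\alpha}E_s+CM^2 .
\]
As $\alpha>0$, we can fix $M\ge100$, depending only on $\beta$, so that the
coefficient of $E_s$ is at most $\frac12$. Taking the supremum over
$t\le\tau$, we conclude that
\[
 \sup_{t\le\tau}E_t\le2CM^2 .
\]
Now decrease $c$ so that $2CM^2c\le\frac12$. Then
$\|X_t\|_t\le\frac12\zeta_t\ell_t^{-2}$ on $[0,\tau]$. If $\tau<\tau_0$,
continuity would extend~\eqref{eq:bootstrap} beyond $\tau$. Hence
$\tau=\tau_0$, and the proposition follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

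\appendix

\section{Bounds on the heat kernel}\label{sec:heat}

\begin{lemma}\label{lem:heat}
Let $t$ be admissible, $0\le r\le t$ and $x,y\in\Lambda$. Then
\[
 \|Q_r\|_t\le C,\qquad
 \sqrt r\,\|D_yQ_r\|_t\le C|y|e^{|y|/\ell_t},\qquad
 \|Q_r(x,\cdot)\|_2\le C/\ell_r .
\]
\end{lemma}

\begin{proof}
The case $r=0$ is clear. For $r>0$, we have
$(Q_rf)_x=e^{-\mu r/2}\,\E f_{x+Z}$ with $Z=\sum_eN_e\,e$. Here $e$ runs over
the four unit vectors of $\Z^2$, and the $N_e$ are independent Poisson
variables of mean $r/2$. Since $r\le\ell_t^2$ and $\ell_t\ge1$,
\[
 \E e^{2|Z|/\ell_t}\le4\exp\bigl[2r(\cosh(2/\ell_t)-1)\bigr]\le C .
\]
This proves the first bound. The Poisson identity
$\E f_{x+Z+e}=\E[(2N_e/r)f_{x+Z}]$ and the Cauchy--Schwarz inequality give
\[
 \|D_eQ_r\|_t\le\E\bigl[\,|2N_e/r-1|\,e^{|Z|/\ell_t}\bigr]\le Cr^{-1/2}.
\]
Along a monotone lattice path, $D_y$ is a sum of at most $2|y|$ operators
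$D_e$, each composed with a translation by a distance at most $|y|$. Such a
translation has norm at most $e^{|y|/\ell_t}$, which proves the second bound.

For the third, the eigenvalues of $-\Delta$ are
$\sum_i4\sin^2(\pi k_i/n)\ge16|k|^2/n^2$, where $-n/2<k_i\le n/2$. Therefore
\[
 \|Q_r(x,\cdot)\|_2=\bigl(n^{-2}\Tr e^{-rA}\bigr)^{1/2}
 \le\frac1n\sum_{j\in\Z}e^{-16rj^2/n^2}\le\frac1n+\frac1{\sqrt r}.
\]
The left side is also at most $1$, and $n\ge\ell_r$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $T$ be admissible, $1\le\rho<\sqrt T$ and $x\in\Lambda$. There is
$h\colon\Lambda\to[0,1]$ such that $h_y=1$ for $|y-x|\le\rho-1$ and
\[
 (h,C_T^{-1}h)^{-1}\ge\frac1{2\pi}\log\frac{\sqrt T}{2\rho}.
\]
Moreover, for every admissible $t$,
\begin{equation}\label{eq:diagonal}
 C_t(0,0)\ge\frac1{2\pi}\log\ell_t-C .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=\log(\sqrt T/\rho)$. On the continuous torus $(\R/n\Z)^2$, let
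\[
 k(w)=\min\bigl\{\lambda,\ \log_+\bigl(\sqrt T/|w-x|\bigr)\bigr\}.
\]
As $\sqrt T\le n/2$, polar coordinates give
$\int\sum_i(\partial k/\partial w_i)^2\,dw=2\pi\lambda$ and
$\int k^2\,dw\le\pi T/2$. Let $h_y$ be the average of $k/\lambda$ over the
unit square centred at $y$. Then $0\le h\le1$, and $h_y=1$ for
$|y-x|\le\rho-1$. Writing a difference of $k$ as the integral of a derivative
and using Jensen's inequality, we get
\[
 \lambda^2(h,-\Delta h)\le2\pi\lambda,\qquad
 \lambda^2\|h\|_2^2\le\pi T/2 .
\]
The inequality $a/(1-e^{-a})\le1+a$ for $a>0$ shows that
\[
 C_T^{-1}=A(\id-e^{-TA})^{-1}\le A+T^{-1}\id\le-\Delta+2T^{-1}\id .
\]
Hence $\lambda^2(h,C_T^{-1}h)\le2\pi(\lambda+\frac12)$. The first claim
follows from $\lambda^2/(\lambda+\frac12)\ge\lambda-\log2$.

For $t\le1$, the bound~\eqref{eq:diagonal} holds because $C_t(0,0)\ge0$. For
$t>1$, take $T=t$, $\rho=1$ and $x=0$. By Cauchy--Schwarz,
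$1=h_0^2\le C_t(0,0)\,(h,C_t^{-1}h)$, which gives~\eqref{eq:diagonal}.
\end{proof}

\end{document}
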